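\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\def\R{\mathbb R}
\def\n{\nabla}
\def\De{\Delta}
\def\la{\lambda}
\def\La{\Lambda}
\def\si{\sigma}
\def\Si{\Sigma}
\def\ep{\varepsilon}
\def\Ga{\Gamma}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cG{\mathcal G}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Minimal submanifolds with large Gauss image]
{Bernstein theorems for minimal submanifolds with large Gauss image}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complete minimal $n$-submanifold of Euclidean space, of any codimension, is shown to be affine if its Gauss image lies in a geodesic ball of radius $\sqrt2$ when $n\le4$, or of radius $R_0$ when $n$ is arbitrary. Here $R_0>\sqrt2\arctan\sqrt2$ is an absolute constant. This improves a theorem of Xin and Yang, and both radii are out of reach of strictly subharmonic functions of the Gauss map.
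\end{abstract}
\maketitle

\section{Introduction}

By Moser's theorem \cite{m}, an entire minimal graph of codimension one with bounded gradient is a hyperplane. The bound cannot be dropped for $n\ge8$ \cite{bdg}. In higher codimension Moser's theorem holds for $n\le3$ (Barbosa \cite{b}, Fischer-Colbrie \cite{fc}), but Lawson and Osserman \cite{lo} found a non-flat minimal cone which is a Lipschitz graph over $\R^4$, of codimension three. An extension of Moser's theorem to codimension two is announced in \cite{aj}; it is not used here.

One therefore restricts the image of the Gauss map in the Grassmannian $\mathbf G_{n,m}$. Improving a result of Hildebrandt, Jost and Widman \cite{hjw}, Xin and Yang proved the following.

\begin{thm}[\cite{xy}]
Let $M^n\subset\R^{n+m}$ be complete and minimal, with Gauss image in an open geodesic ball of radius $\frac{\sqrt2}4\pi\approx1.111$. Suppose that $n\le6$, or that the reciprocal of the distance from the Gauss map to the boundary of the ball grows sublinearly. Then $M$ is affine.
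\end{thm}

Other regions were treated in \cite{jx,w}. Jost, Xin and Yang \cite{jxy} proved that entire minimal graphs of slope at most $\beta_0<3$ are affine. This gives every radius below $\arccos\frac13\approx1.231$ in all dimensions. Ding, Jost and Xin \cite{djx} treated $2$-dilation less than $\sqrt2$ for $n\le7$. Further conditions on the singular values appear in \cite{jy,djx}; to the best of our knowledge they reach a radius of about $1.30$.

These proofs rest on a subharmonic function of the Gauss map. Strictly subharmonic functions of this kind cease to exist at the radius
$$R_*=\sqrt2\arctan\sqrt2\approx1.351$$
(Remark \ref{barrier}). We go past this radius, by an explicit amount in the dimension of the Lawson--Osserman cone, and by a uniform amount in all dimensions.

\begin{thm}\label{A}
A complete minimal submanifold $M^n\subset\R^{n+m}$ with $n\le4$, whose Gauss image lies in a closed geodesic ball of radius $\sqrt2\approx1.414$, is affine.
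\end{thm}

\begin{thm}\label{B}
There is $R_0>R_*$, independent of $n$ and $m$, such that a complete minimal submanifold $M^n\subset\R^{n+m}$ whose Gauss image lies in a closed geodesic ball of radius $R_0$ is affine.
\end{thm}

Theorem \ref{B} follows from a statement which also contains the theorems of Moser and of Jost, Xin and Yang just quoted.

\begin{thm}\label{C}
There is an absolute constant $\ep_0>0$ with the following property. Let $f:\R^n\to\R^m$ be a smooth solution of the minimal surface system with bounded gradient. If the singular values $\la_1\ge\la_2\ge\cdots$ of $df$ satisfy
\begin{equation}\label{hyp}
\la_1^2\Big(\prod_{j\ge2}(1+\la_j^2)-1\Big)\le4+\ep_0,
\end{equation}
then $f$ is affine.
\end{thm}

The statement one would most like is that every radius below $\pi/2$ is admissible. By \cite{bdg} this would be optimal for $n\ge8$. We can neither prove nor disprove it. The constant $\ep_0$ is small, and we have not computed it.

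The proofs work on a tangent cone at infinity. In \S2 we compute the divergence of a vector field which is linear in the second fundamental form but is not a gradient. It is positive where subharmonicity first fails. The difficulty is its flux through the link of the cone. In general we bound the slope (\S3) and control the flux by a dimension-free spectral gap (\S4). In dimension four we turn the flux into a curvature integral and estimate it pointwise (\S5). The theorems and an interior curvature estimate are deduced in \S6.

\section{A divergence formula}

Let $M$ be a minimal graph over $P_0=\R^n\times\{0\}$. Adding zero components, we may assume $m\ge n$. The Jordan angles $\theta_1\ge\dots\ge\theta_n$ between $TM$ and $P_0$ satisfy $\tan\theta_i=\la_i$. The distance from $P_0$ and the slope are
$$\rho=\Big(\sum\theta_i^2\Big)^{1/2},\qquad v=\prod\sec\theta_i .$$
Put $\ell_i=\la_i^2$.

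Define $\La:TM\to NM$ by $P_0=\{e-\La e:e\in TM\}$. At a given point choose orthonormal bases with $\La e_i=\la_i\nu_i$. Let $B$ be the second fundamental form and $A^\alpha$ the shape operators, and write
$$h_{\alpha ij}=\lan B(e_i,e_j),\nu_\alpha\ran,\quad Z_k=B(e_k,\cdot),\quad W_k=\La Z_k^T,\quad w_k=\tr W_k .$$
Thus $w_k=\sum_i\la_ih_{iik}$ and $\tr W_k^2=\sum_{i,j}\la_i\la_jh_{ijk}h_{jik}$. Set
$$w=\sum w_ke_k,\quad L=\La^T\La,\quad \mathcal H=\sum B(Le_i,e_i),\quad Y=\La^T(\La w-\mathcal H).$$
Formula \eqref{logv} below is well known \cite{fc,w}.

\begin{lem}
We have $\n\log v=w$ and
\begin{align}
\De\log v&=\sum_k\big(|Z_k|^2+\tr W_k^2\big),\label{logv}\\
\dv Y&=\sum_k\big(\ell_k|Z_k|^2-(2+\ell_k)\tr W_k^2+(1+\ell_k)w_k^2\big).\label{divY}
\end{align}
\end{lem}

\begin{proof}
For a constant vector in $P_0$, the normal part is $-\La$ applied to the tangential part. Differentiating this relation gives
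\begin{equation}\label{dLa}
\n_k\La=Z_k+\La Z_k^T\La .
\end{equation}
Since $v^2=\det(I+L)$, we get $\n\log v=w$. The Codazzi equations and minimality then give \eqref{logv}. From \eqref{dLa} we also obtain
\begin{gather*}
\n_kL_{ij}=\la_i(1+\ell_j)h_{ijk}+\la_j(1+\ell_i)h_{jik},\\
\sum_k(\n_k\La)e_k=\La w,\qquad \dv L=(I+L)w+\La^T\mathcal H .
\end{gather*}
In $\dv(Lw-\La^T\mathcal H)$ the derivatives of $B$ cancel by the Codazzi equations, and so do the two terms $\lan\La w,\mathcal H\ran$. What remains is
$$\sum_k\big((1+\ell_k)w_k^2+\ell_k(|Z_k|^2+\tr W_k^2)\big)-\sum_{i,j,k}\la_kh_{kij}\n_kL_{ij}.$$
The last sum equals $2\sum_k(1+\ell_k)\tr W_k^2$.
\end{proof}

By a \emph{regular cone} we mean the minimal graph of a $1$-homogeneous map which is smooth away from the origin, with $n\ge3$. Let $X$ be the position vector and $\Si=M\cap\{|X|=1\}$. Then $X$ is tangent and $B(X,\cdot)=0$. All integrals are over $\Si$ unless stated otherwise. A tangent field $V$, homogeneous of degree $d$, satisfies
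\begin{equation}\label{flux}
\int\dv V=(n-1+d)\int\lan V,X\ran .
\end{equation}

\begin{lem}\label{identity}
On a regular cone let $\xi=\La X$ and
\begin{multline*}
Q=\sum_k\Big(|\xi|^2(|Z_k|^2+\tr W_k^2)+2w_k\lan\xi,W_k\xi\ran\\
-|W_k\xi|^2-|Z_k^T\xi|^2-2\lan\xi,W_k^2\xi\ran\Big).
\end{multline*}
Then $\int\big(\dv Y+(n-2)Q\big)=0$.
\end{lem}

\begin{proof}
The field $V=\sum_k(|\xi|^2w_k-\lan\xi,W_k\xi\ran)e_k$ is orthogonal to $X$, so $\int\dv V=0$. By \eqref{dLa},
$$\n_k\xi=W_k\xi+\La e_k,\qquad \sum_k\n_kW_k=\sum_k(Z_kZ_k^T+W_k^2).$$
Hence the part of $\dv V$ which is quadratic in $B$ is $Q$. Since $\sum Z_kLe_k=\mathcal H$ and $\sum Z_k^T\La e_k=w$, the linear part is
$$2\lan\xi,\La w\ran-\lan\xi,\mathcal H\ran-\lan\xi,\La w\ran=\lan Y,X\ran .$$
Now apply \eqref{flux} to $Y$, with $d=-1$.
\end{proof}

As in \cite{jxy}, our quadratic forms in $B$ will split into blocks:
\begin{itemize}
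\item squares of the $h_{\alpha ij}$ with $\alpha>n$, always with positive coefficients;
\item for distinct $i,j,k$, a \emph{triple block} in $z_i=h_{ijk}$, $z_j=h_{jik}$, $z_k=h_{kij}$;
\item for each $k$, a \emph{$k$-block} in $a_i=h_{iik}$ and $b_i=h_{kii}$, where $a_k=b_k$.
\end{itemize}
In a $k$-block we write $t_i=\la_ia_i$. For $\De\log v$ the last two kinds are
\begin{gather}
2(z_i^2+z_j^2+z_k^2)+2(\la_i\la_jz_iz_j+\la_i\la_kz_iz_k+\la_j\la_kz_jz_k),\label{triple}\\
(1+\ell_k)a_k^2+\sum_{i\ne k}\big((b_i+\la_kt_i)^2+2a_i^2-(\ell_k-1)t_i^2\big).\label{kblock}
\end{gather}

\begin{lem}\label{alg}
Let $i$ run over a set of indices with $\sum\ell_i\le x$. If $\alpha,G\ge0$ and $\beta x\le\min\{2\alpha,\alpha+Gx\}$, then
$$\alpha\sum a_i^2-\beta\sum t_i^2+G\Big(\sum t_i\Big)^2\ge0 .$$
\end{lem}

\begin{proof}
We may assume $\beta,x>0$. Let $P$ and $N$ be the sums of the positive and of the negative parts of the $t_i$. Then $x\sum a_i^2\ge(P+N)^2$ and $\sum t_i^2\le P^2+N^2$. So $x$ times the form is at least
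$(\alpha+Gx-\beta x)(P-N)^2+2(2\alpha-\beta x)PN$.
\end{proof}

\section{An auxiliary function of the Jordan angles}

In this section
$$\ell=\ell_1,\qquad p=1+\ell,\qquad x=\prod_{j\ge2}(1+\ell_j)-1,\qquad\si=\ell x .$$
Thus $v^2=p(1+x)$, and \eqref{hyp} reads $\si\le4+\ep_0$. For $\ell\ge3$ and $x\le1.01$ define
\begin{gather*}
F=\frac{1+x-10/p}{1+x-\frac54x^2},\qquad
y=\frac{Fpx(2+x)}8,\qquad\eta=1+y,\\
b=\frac y{\ell-x},\qquad D=1-bpx,\qquad O=1-b(1+x),\\
\cR=\frac{\si O^2}D-D,\qquad
\cG=x\Big(1-y^2+\frac{\eta^2}\ell\Big)+\frac{4y(1+x)^2}{2+x}.
\end{gather*}
The auxiliary function is $F$. The other quantities will be coefficients in its Laplacian.

\begin{lem}\label{num}
There is an absolute $\ep_1\in(0,0.01]$ such that $F\ge\frac1{201}$ and $\si\le4+\ep_1$ imply
\begin{gather}
x<1,\qquad xy<\tfrac14,\qquad D>0,\qquad x\eta^2/\ell<\tfrac12,\label{n1}\\
\si O^2<(1+D)(\eta+D),\label{n2}\\
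\cR<\eta(2+x)+D,\qquad \cR<\eta(1+x)+\cG.\label{n3}
\end{gather}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{y}
y=\frac{\big(\si(1+x)-x(9-x)\big)(2+x)}{8+8x-10x^2}.
\end{equation}
As long as $D>0$, all the quantities are continuous in $(1/\ell,\si)$, up to $1/\ell=0$. By compactness it suffices to prove the strict inequalities for $\si\le4$, allowing $\ell=\infty$.

As $F>0$, we have $v^2>10$, hence $\ell>4$ and $x<1$. By \eqref{y},
$$y\le\frac{(1-x)(4-x)(2+x)}{8+8x-10x^2}.$$
This gives $y\le1$ and $xy\le\frac6{25}$. The latter reduces to
$48-152x+90x^2+75x^3-25x^4\ge0$.
This quartic has value $\frac{37}{16}$ and derivative $-\frac{73}4$ at $\frac12$, and second derivative at least $180$ on $[0,1]$, so it is positive there. It follows that $D\ge1-\frac53xy\ge\frac35$ and $x\eta^2<2$, which proves \eqref{n1}.

Expansion shows that
$$(1+D)(\eta+D)-\si O^2=(4-\si)D^2+y(2D+b\si)\frac{v^2-(\si-1)^2}{\ell-x}.$$
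Since $y\ge F\si/4$, we obtain \eqref{n2}. Similarly,
$$\cR=(\si-1)\Big(1+\frac{xy(\ell-1-y)}{(\ell-x)D}\Big)\le\si-1+5xy .$$
The first inequality in \eqref{n3} therefore follows from $\frac{17}3xy<x+2y$. This holds because $(x+2y)^2\ge8xy\ge\frac{100}3(xy)^2$, except when $x=y=0$, in which case $\cR=-1$.

Finally, $\cG\ge x(1-y^2)+\frac14x^2+y(2+3x)$. So the last inequality follows from
$$y\big(\tfrac{11}4-x\big)+\tfrac14x^2>\si-2-2x .$$
Since $16-60x+74x^2>0$, we have $(2+x)(\frac{11}4-x)\ge\frac9{16}(8+8x-10x^2)$. By \eqref{y} it remains to show
$$\tfrac9{16}\big(\si(1+x)-x(9-x)\big)+\tfrac14x^2-\si+2+2x>0$$
for $\frac{x(9-x)}{1+x}\le\si\le4$. The left side is affine in $\si$. At $\si=4$ it equals $\frac14-\frac{13}{16}x(1-x)>0$. At the other end it equals $\frac14x^2-\frac{(1-x)(3x-2)}{1+x}$, which is positive for $x\le\frac23$ and at least $\frac19-\frac1{12}$ otherwise.
\end{proof}

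\begin{pro}\label{slope}
A non-flat regular cone with $\si\le4+\ep_1$ satisfies $v^2\le10.05$.
\end{pro}

\begin{proof}
Where $v^2\ge10$ we have $\ell+x\ge4.99$ and $\ell x\le4.01$. So this part of $\Si$ is the union of two disjoint compact sets: $\Omega_1$, where $x\le1.01$ and $\ell\ge3.98$, and $\Omega_2$, where $\ell\le1.01$.

On $\Omega_2$ the forms \eqref{triple} and \eqref{kblock} are positive definite. If $v^2>10$ somewhere on $\Omega_2$, the strong maximum principle gives $B=0$ on an open set, and the cone is flat by analyticity.

On $\Omega_1$ we have $v^2-10\le Fv^2$, so it suffices to show $F\le\frac1{201}$. Suppose that $F$ attains a larger maximum $F_0$. Let $u_1=\frac12\log p$ and $u_2=\frac12\log(1+x)$; these are smooth, as $\la_1$ is simple. At the maximum point,
$$\Psi=u_1+\phi(u_2),\qquad\phi=\tfrac12\log\big((1-F_0)(1+x)+\tfrac54F_0x^2\big),$$
has a local maximum. There $\phi'=\eta$, and $G=\eta^2p/\ell+\phi''$ satisfies $Gx=\cG\ge0$.

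We claim that at this point $\De\Psi$, as a form in $B$, is positive definite on the subspace $\n\Psi=0$. Granting this, $\De\Psi+C|\n\Psi|^2\ge c|B|^2$ nearby for some $C,c>0$. The strong maximum principle for $e^{C\Psi}$ again makes the cone flat, a contradiction.

If $x=0$, then $\De\Psi=\De\log v\ge|B|^2$. So let $x>0$. The tensor $S=L(I+L)^{-1}$ is $\sum_\alpha df^\alpha\otimes df^\alpha$, with $f^\alpha$ harmonic on $M$. The Bochner formula and the Gauss equation give
\begin{gather*}
\De S_{11}=2\sum_{\alpha,k}(\cos^2\theta_\alpha-\sin^2\theta_1)h_{\alpha1k}^2,\\
\n_kS_{1j}=\sin\theta_1\cos\theta_1\,h_{1jk}+\sin\theta_j\cos\theta_j\,h_{j1k}.
\end{gather*}
Here and below $\theta_j=0$ and $h_{1jk}=0$ for $j>n$. The second order perturbation formula for the simple eigenvalue $\sin^2\theta_1$ now yields
$$\De u_1=\sum_k\Big(p\,h_{11k}^2+\sum_{j\ge2}
\frac{\ell(1+\ell_j)(h_{1jk}^2+h_{j1k}^2)+2p\la_1\la_jh_{1jk}h_{j1k}}{\ell-\ell_j}\Big).$$
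We have $\De\Psi=\eta\De\log v-y\De u_1+\phi''|\n u_2|^2$. For $j\ge2$, the two entries $z=h_{1jk}$ and $z'=h_{j1k}$ of $Z_k$ contribute to this
\begin{equation}\label{pair}
(1-bp\ell_j)z^2+Dz'^2+2O\la_1\la_jzz'+bp\,\frac{x-\ell_j}{\ell-\ell_j}(\la_jz+\la_1z')^2 .
\end{equation}
We discard the last term, which is nonnegative, and use $\sum_{j\ge2}\ell_j\le x<1$.

\emph{Triple blocks.} Those without the index $1$ are $\eta$ times \eqref{triple}, and are positive definite. The block $\{1,i,j\}$ is at least
$$(1+D)z_1^2+2O\la_1z_1U+(\eta+D)(z_i^2+z_j^2)+2\eta\la_i\la_jz_iz_j,$$
where $U=\la_iz_i+\la_jz_j$. The last two terms form a positive definite form which is at least $(\eta+D)U^2/x$. This follows from the Cauchy--Schwarz inequality if $z_iz_j\ge0$, and term by term otherwise. So the block is positive definite by \eqref{n2}.

\emph{The $1$-block.} In any $k$-block put $T=\sum_{j\ge2}t_j$. The condition $\n\Psi=0$ says $t_1=-\eta T$, so $pa_1^2+\phi''T^2=GT^2$. For $k=1$, complete the squares in the $b_j$, using $1-bp\ell_j\ge D$. This leaves
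$$(\eta+D)\sum_{j\ge2}a_j^2-\Big(\frac{\ell O^2}D-\eta\Big)\sum_{j\ge2}t_j^2+GT^2 .$$
By \eqref{n3}, the hypothesis of Lemma \ref{alg} holds with strict inequality, so this is positive definite.

\emph{The $k$-blocks, $k\ge2$.} For $i\ne1,k$ the terms $\eta(a_i^2+b_i^2+2\la_i\la_ka_ib_i)$ are positive definite. By \eqref{pair}, the pair $a_1,b_1$ contributes a square plus at least $-\cR a_1^2$. We are left with at least
$$\eta\sum_{j\ge2}a_j^2+\big(G-\cR\eta^2/\ell\big)T^2 .$$
This is positive definite, because $T^2\le x\sum_{j\ge2}a_j^2$, while $\eta+\cG>\cR x\eta^2/\ell$ by \eqref{n1} and \eqref{n3}. The claim follows.
\end{proof}

\section{Curvature estimates in arbitrary dimension}

In this section $M$ is a regular cone with $v^2\le10.05$. The letters $C,c$ denote positive absolute constants. Put
$$\cN=\sum_{i,k}h_{iik}^2+\sum_{i\ne k}h_{kii}^2 .$$
We compare $\int\cN$ with $\int|B|^2$ in both directions. The first lemma uses the two-point method of Ishii and Lions \cite{il}, the analytic form of coupling by reflection \cite{lr}.

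\begin{lem}\label{gap}
The first nonzero eigenvalue of $\Si$ is at least $(n-2)/24$.
\end{lem}

\begin{proof}
Write it as $a(a+n-2)$ with $a>0$. We may assume $a<1$. An eigenfunction extends to an $a$-homogeneous harmonic function $h$ on $M$, which changes sign. In graph coordinates $g^{ij}\partial_i\partial_jh=0$ on $\R^n\setminus\{0\}$.

By homogeneity, $(h(z)-h(z'))/|z-z'|^a$ attains a positive maximum at some $z\ne z'$. If $z'=0$, maximality would give $h(\zeta)\ge-\mathrm{const}\cdot|\zeta|$ near $0$, which is impossible. Likewise $z\ne0$.

Let $e=(z-z')/|z-z'|$, and let $J$ be the reflection in $e^\perp$. Write $g^{-1/2}$ as $I-N$ at $z$ and as $I-N'$ at $z'$. Take second derivatives at the maximum along $((I-N)\zeta,(I-N')J\zeta)$, and sum over an orthonormal basis of vectors $\zeta$. The terms containing $h$ vanish. With $\Xi=(I-N)-(I-N')J$ we get
\begin{equation}\label{two}
a|\Xi^Te|^2\ge2|\Xi^Te|^2-|\Xi|^2 .
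\end{equation}
With respect to $\R e\oplus e^\perp$, write $N=\left(\begin{smallmatrix}u&q^T\\q&N_1\end{smallmatrix}\right)$, and similarly for $N'$. Since $N_1,N_1'\ge0$, the right side of \eqref{two} is
\begin{align*}
&(2-u-u')^2-4\lan q,q'\ran-|N_1-N_1'|^2\\
&\qquad\ge(2-u-u')^2+u^2+u'^2-|N|^2-|N'|^2\ge\tfrac43-|N|^2-|N'|^2 .
\end{align*}
Now $2(1-t)^2\le-\log t$ on $(0,1]$, so
$$|N|^2=\sum(1-\cos\theta_i)^2\le\tfrac12\log v<\tfrac7{12},$$
and the same holds for $N'$. As $|\Xi^Te|\le2$, we conclude that $4a\ge\frac16$.
\end{proof}

\begin{lem}\label{up}
$\int|B|^2\le C\int\cN$.
\end{lem}

\begin{proof}
Let $V=Y+2w$. By \eqref{logv} and \eqref{divY},
$$\dv V\ge2|B|^2+\sum_k\ell_k(|Z_k|^2-\tr W_k^2).$$
For distinct $i,j,k$ we have $\ell_k(1+\la_i\la_j)^2\le v^2$, so $\ell_k(\la_i\la_j-1)\le v^2/8<\frac32$. The other terms of $\tr W_k^2$ involve only entries counted in $\cN$. Hence
\begin{equation}\label{divV}
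\dv V\ge\tfrac12|B|^2-C\cN .
\end{equation}
Let $X''$ be the $\R^m$-component of $X$. Since $\sum\ell_i\le v^2$ and $|\La X|\le v|X''|$,
\begin{equation}\label{V}
|V|\le C\sqrt\cN,\qquad|\lan V,X\ran|\le C|X''|\sqrt\cN .
\end{equation}

Let $\Pi$ be the matrix of the orthogonal projection onto $TM$, let $\bar\Pi$ be its mean over $\Si$, and put $\varphi=|\Pi-\bar\Pi|$. The squared distance from $\Pi$ to the projection onto $P_0$ is $2\sum\sin^2\theta_i$, and $\sum\sin^2\theta_i\le\log v^2<3$. So $\varphi\le C$. Moreover,
$$|\n\varphi|^2\le|\n\Pi|^2=2|B|^2,\qquad\De\Pi=2\sum_k(Z_kZ_k^T-Z_k^TZ_k).$$
Integration by parts and Lemma \ref{gap} give, respectively,
\begin{equation}\label{phi}
\int|B|^2\le2\int\varphi|B|^2,\qquad n\int\varphi^2\le C\int|B|^2 .
\end{equation}
Since $\De_\Si X''=-(n-1)X''$, we have $\frac12\De_\Si|X''|^2\le3-(n-1)|X''|^2$. Multiply by $\varphi^2$, integrate by parts and use Young's inequality to get
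\begin{equation}\label{hardy}
(n-1)^2\int|X''|^2\varphi^2\le6(n-1)\int\varphi^2+4\int|\n\varphi|^2\le C\int|B|^2 .
\end{equation}
Now apply \eqref{flux} to $\varphi V$. By \eqref{divV}--\eqref{hardy},
\begin{align*}
\frac14\int|B|^2&\le C\int\cN+\int|V||\n\varphi|+(n-2)\int\varphi\lan V,X\ran\\
&\le C\int\cN+C\Big(\int\cN\Big)^{1/2}\Big(\int|B|^2\Big)^{1/2}.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{down}
If $\si\le4+\ep$ with $\ep\ge0$, then $\int\cN\le C\ep\int|B|^2$.
\end{lem}

\begin{proof}
A symmetric $3\times3$ matrix with diagonal entries $t$ and off-diagonal entries $m_1,m_2,m_3$ has determinant
\begin{equation}\label{det}
t(t^2-m_1^2-m_2^2-m_3^2)+2m_1m_2m_3 .
\end{equation}
Since $\ell_1\ell_2+\ell_1\ell_3+\ell_2\ell_3\le\max\{3,\si\}$, it follows that the least eigenvalue of \eqref{triple} is at least $2-\sqrt{4+\ep}\ge-\ep/4$.

Next add $Kw_k^2$ to \eqref{kblock}. We claim that, for a large absolute $K$, the sum is at least $c\sum_i(a_i^2+b_i^2)$. This is clear if $\ell_k\le1$. Otherwise put $x=\sum_{i\ne k}\ell_i$, so that $(1+\ell_k)(1+x)\le10.05$. On this compact set of parameters,
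\begin{equation}\label{cond}
(\ell_k-1)x<4,\qquad(\ell_k-1)x<2+(1+1/\ell_k)x .
\end{equation}
Indeed, $(\ell_k-1)x\le(\sqrt{10.05}-\sqrt2)^2$, and for $x>0$,
$$\frac2x+2+\frac1{\ell_k}-\ell_k\ge\frac{20.1}{9.05-\ell_k}-\ell_k+\frac1{9.05}\ge2\sqrt{20.1}-9.05+\frac1{9.05}>0 .$$
Given $\delta\in(0,1)$, for $K$ large we have
$$(1+\ell_k)a_k^2+Kw_k^2\ge\tfrac\delta2a_k^2+(1+1/\ell_k-\delta)\Big(\sum_{i\ne k}t_i\Big)^2 .$$
By \eqref{cond}, Lemma \ref{alg} applies with $\alpha=2-\delta$, $\beta=\ell_k-1$ and $G=1+1/\ell_k-\delta$, for a small absolute $\delta$. The claim follows.

Thus $\De\log v+K|w|^2\ge c\,\cN-\ep|B|^2$. Multiply by $v^K$ and use $\int\De v^K=0$.
\end{proof}

Choose $\ep_0\le\ep_1$ so small that its product with the constants in Lemmas \ref{up} and \ref{down} is less than $1$. Together with Proposition \ref{slope}, these lemmas give the following.

\begin{thm}\label{cone}
A regular cone satisfying \eqref{hyp} is flat.
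\end{thm}

\section{Curvature estimates in dimension four}

We first translate the bound on $\rho$ into algebraic inequalities. The function $\Phi(t)=\log\sec^2\sqrt t=t+t^2/6+\cdots$ has positive Taylor coefficients. So it is convex, and
\begin{equation}\label{super}
\Phi(t+t')\ge\Phi(t)+\Phi(t')+tt'/3 .
\end{equation}
In particular $v\le\sec\rho$.

\begin{lem}\label{circle}
On an arc $a^2+b^2=R^2\le2$, $a\ge b\ge0$, the product $\sec a\sec b$ increases with $a$, and $\tan a\tan b$ decreases.
\end{lem}

\begin{proof}
The first claim follows from the convexity of $\Phi$. The second amounts to $a\sin2a\ge b\sin2b$. With $\alpha=a+b$ and $\beta=a-b$, the difference is $\sin\alpha\sin\beta\,(\alpha\cot\alpha+\beta\cot\beta)$. The function $\sqrt t\cot\sqrt t$ is concave and decreasing, and $\alpha^2+\beta^2\le4$. So the last factor is at least $1+2\cot2>0$.
\end{proof}

Let $s=v^2-1-\sum\ell_i$. This is the sum of the squares of all minors of $\La$ of order at least two.

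\begin{lem}\label{ball}
If $n=4$ and $\rho\le\sqrt2$, then $v<6.42$ and $s\le\min\{6,\frac{15}8v\}$. If moreover $v\ge4$, then $\sqrt s<\min\{\frac{17}7,\frac{8v}{4v-3}\}$.
\end{lem}

\begin{proof}
First, $\sec\sqrt2<6.42$. The inequality of the means gives $s\le v^2+3-4\sqrt v$. This is at most $\frac{15}8v$ on $[1,3.15]$, by convexity. So assume $v\ge3.15$.

\emph{Case $\theta_1\le\pi/3$.} Convexity of $\Phi$ gives $v^2\le4\sec^2\sqrt{2-\pi^2/9}<12$. On $[0,\pi/3]$,
\begin{equation}\label{tan}
10\log\sec^2\theta-\tan^2\theta-9.91\,\theta^2\le0 .
\end{equation}
Indeed, the second derivative is $2(12\sec^2\theta-3\sec^4\theta-9.91)$, with successive signs $-,+,-$. The first derivative vanishes at $0$ and equals $2(6\sqrt3-9.91\pi/3)>0$ at $\pi/3$. So the function first decreases and then increases, and \eqref{tan} holds at both ends.

Summing \eqref{tan} over the angles gives $s\le v^2-20\log v+18.82$. This convex function is less than $5.8$ at $v=3.15$ and less than $6$ at $v=\sqrt{12}$. The bound on $s$ follows.

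\emph{Case $a=\theta_1\ge\pi/3$.} Replace two of the other angles $\theta_i,\theta_j$ by $(\theta_i^2+\theta_j^2)^{1/2}$ and $0$. By \eqref{super}, the product $(1+\ell_i)(1+\ell_j)$ grows by some $\delta\ge\ell_i\ell_j/3$. So $s$ grows by at least $\ell_1\delta-\ell_i\ell_j\ge0$. Repeating this, we find
$$v\le\sec a\sec b,\qquad\sqrt s\le\tan a\tan b,\qquad b=\sqrt{2-a^2}.$$
Lemma \ref{circle} and evaluation at $a=1$, $1.28$ and $1.3$ give
$$\begin{array}{c|ccc}
&a\le1.28&1.28\le a\le1.3&a\ge1.3\\ \hline
v\le&4.25&4.41&6.42\\
\sqrt s\le&2.426&2.30&2.25
\end{array}$$
Each column implies the assertions.
\end{proof}

Now let $M$ be a regular cone with $n=4$. At a point of $\Si$, let $\La'$ be the restriction of $\La$ to $T\Si$. Let $s'$ be the sum of the squares of its minors of order at least two, and put $E=s-s'\in[0,s]$.

\begin{lem}\label{Qbound}
$Q\ge-\frac23E|B|^2-\frac{16}{15}E|w|^2$.
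\end{lem}

\begin{proof}
We may assume $\xi\ne0$. Let $\nu_0=\xi/|\xi|$, and let $\pi_0$ be the projection of $NM$ onto $\nu_0^\perp$. Put $B'=\pi_0B$, $W_k'=\pi_0W_k\pi_0$ and $\tau_k=\tr W_k'$. The map $\pi_0\La$ kills $X$, so we can choose orthonormal bases with $\pi_0\La e_i=\mu_i\nu_i$ for $i=1,2,3$. Expanding the minors which contain the column $\La X$ gives
$$E=|\xi|^2\Big(\prod(1+\mu_i^2)-1\Big)\ge|\xi|^2(|\mu|^2+\varsigma),\qquad\varsigma=\sum_{i<j}\mu_i^2\mu_j^2 .$$
Since $\lan\nu_0,W_k\nu_0\ran=w_k-\tau_k$, the definition of $Q$ becomes
$$\frac Q{|\xi|^2}=|B'|^2-\sum_i\mu_i^2|A^0e_i|^2-|\tau|^2+2\lan\tau,w\ran-\sum_k(\tau_k^2-\tr W_k'^2).$$
A trace-free symmetric operator $A$ on $T\Si$ satisfies $|Ae|^2\le\frac23|A|^2$ for unit $e$. As $\tau=\sum\mu_iA^ie_i$, we get $|\tau|^2\le\frac23|\mu|^2|B'|^2$. Hence
\begin{gather*}
\sum_i\mu_i^2|A^0e_i|^2+|\tau|^2\le\tfrac23|\mu|^2|B|^2,\\
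2|\lan\tau,w\ran|\le\tfrac58|B'|^2+\tfrac{16}{15}|\mu|^2|w|^2 .
\end{gather*}
The DDVV inequality \cite{gt,lu} states that $\sum_{i,j}|[A^i,A^j]|^2\le(\sum_i|A^i|^2)^2$ for real symmetric matrices. It gives
\begin{align*}
\sum_k(\tau_k^2-\tr W_k'^2)&=2\sum_{i<j}\mu_i\mu_j[A^i,A^j]_{ij}\\
&\le\sqrt\varsigma\,|B'|^2\le\big(\tfrac38+\tfrac23\varsigma\big)|B'|^2 .
\end{align*}
Adding the three estimates proves the lemma.
\end{proof}

\begin{thm}\label{cone4}
A regular cone with $n=4$ and $\rho\le\sqrt2$ is flat.
\end{thm}

\begin{proof}
In this proof $\la_i$, $\ell_i$ and the blocks refer to the singular value decomposition of $\La'$, with $i=1,2,3$. Since $B(X,\cdot)=0$, formulas \eqref{logv} and \eqref{divY} keep their form. Put
$$\Ga=2v,\qquad\gamma=\Ga-\tfrac32,\qquad\kappa=\Ga-\tfrac23E .$$
By Lemma \ref{identity}, $\int(2\De v+\frac12\dv Y+Q)=0$. By Lemma \ref{ball}, $\frac{16}{15}E\le\Ga$. So Lemma \ref{Qbound} shows that the integrand is at least
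\begin{equation}\label{form}
\sum_k\Big(\big(\kappa+\tfrac12\ell_k\big)|Z_k|^2+\big(\Ga-1-\tfrac12\ell_k\big)\tr W_k^2+\tfrac12(1+\ell_k)w_k^2\Big).
\end{equation}
It suffices to show that \eqref{form} is positive definite on trace-free $B$.

\emph{Step 1: the coefficients.} We claim that
\begin{equation}\label{coef}
\kappa\ge\tfrac38\Ga,\qquad\sum\ell_i\le4(\Ga-2),\qquad2\kappa>\gamma\sqrt{s'} .
\end{equation}
The first follows from $E\le\frac{15}{16}\Ga$, and the second from $v^2-1\le8(v-1)$. For the third, put $r=\sqrt{s'}\le\sqrt s$. Then
$$2\kappa-\gamma r=\tfrac43r^2-\gamma r+2\Ga-\tfrac43s\ge\tfrac43\Big(\tfrac{25}4-\tfrac9{16}\big(v-\tfrac{41}{12}\big)^2-s\Big).$$
This is positive for $1\le v\le3$, where $s\le\frac{15}8v$, and for $3\le v\le4$, where $s\le6$. For $v\ge4$ we have $\frac38\gamma>\frac{17}7>\sqrt s$. So the quadratic in $r$ is least at $r=\sqrt s$, where it equals $2\Ga-\gamma\sqrt s$. This is positive by Lemma \ref{ball}.

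\emph{Step 2: the triple block.} With $\gamma_k=\gamma-\frac12\ell_k$ and $\{i,j,k\}=\{1,2,3\}$, it equals
$$\tfrac12\sum_{i<j}(\la_jz_i+\la_iz_j)^2+2\kappa\sum z_i^2+2\sum_{i<j}\gamma_k\la_i\la_jz_iz_j .$$
We discard the first sum. By \eqref{coef}, $|\gamma_k|\le\gamma$. By Lemma \ref{ball},
$$\gamma_k+\kappa\ge4v-1-\tfrac12v^2-\tfrac23s\ge0 .$$
Since $4\kappa^2>\gamma^2(\sum_{i<j}\ell_i\ell_j+\ell_1\ell_2\ell_3)$, the principal minors of orders one and two are positive. By \eqref{det}, the determinant exceeds $2\ell_1\ell_2\ell_3(\kappa\gamma^2+\gamma_1\gamma_2\gamma_3)\ge0$.

\emph{Step 3: the $k$-blocks.} The order of the $\la_i$ plays no role here, so take $k=3$. Put $\ell=\ell_3$, $x=\ell_1+\ell_2$ and $c_i=(\Ga-1-\frac12\ell_i)t_i$. The block is at least
$$\kappa\sum_{i=1}^3b_i^2+\big(2\kappa+\tfrac\ell2\big)(a_1^2+a_2^2)+\Ga\sum_{i=1}^3t_i^2+(1+\ell)\sum_{i<j}t_it_j+2\la_3(c_1b_1+c_2b_2).$$
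By minimality, $b_1=-\frac12b_3+\beta$ and $b_2=-\frac12b_3-\beta$ for some $\beta$. The terms containing $\beta$ are
$$2\kappa\beta^2+2\la_3\beta(c_1-c_2)\ge-\frac{\ell(\Ga-1)^2}{2\kappa}U^2,\qquad U=|t_1|+|t_2| .$$
Apart from $\frac32\kappa b_3^2$, the terms containing $t_3=\la_3b_3$ are
$$\Ga t_3^2+t_3(d_1t_1+d_2t_2)\ge-\frac{d^2}{4\Ga}U^2,$$
where $d_i=\ell+\frac12\ell_i-(\Ga-2)$ and $d=\max|d_i|$. Also
$$\Ga(t_1^2+t_2^2)+(1+\ell)t_1t_2\ge\Big(\frac\Ga2-\frac{1+\ell}4\Big)U^2,\qquad U^2\le x(a_1^2+a_2^2).$$
Now let $r=\sqrt{\ell x}\le\sqrt{s'}\le\sqrt6$. The block is positive definite once we prove
\begin{gather}
\frac{r^2(\Ga-1)^2}{2\kappa}-2\kappa<\frac98r,\label{e1}\\
\frac\ell2+x\Big(\frac\Ga2-\frac14-\frac{d^2}{4\Ga}\Big)\ge\frac98r+\frac14r^2 .\label{e2}
\end{gather}
Note that $(1+r)^2\le(1+\ell)(1+x)\le v^2$, so $\Ga\ge2+2r$.

If $r\le\frac34$, the left side of \eqref{e1} is negative, since $2\kappa\ge\frac34\Ga$. Otherwise $\gamma\ge2$, and $2\kappa>\gamma r$ shows that it is less than $r(1+\frac1{4\gamma})\le\frac98r$.

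If $d\le\Ga-2$, the left side of \eqref{e2} is at least
$$\tfrac12\ell+\tfrac14(\Ga+1)x\ge r\sqrt{r+\tfrac32}\ge\tfrac98r+\tfrac14r^2 .$$
If $d>\Ga-2$, then $4(v-1)<\ell+\frac12x\le v^2-1-r^2$, and so $v>2+\sqrt{1+r^2}$. By \eqref{coef}, $d\le\frac12\ell+\Ga-2$, and hence $d^2\le(\Ga-2)^2+2\ell\Ga$. The left side of \eqref{e2} is then at least
$$\tfrac12\ell+\tfrac14x-\tfrac12r^2>2+2\sqrt{1+r^2}-\tfrac12r^2\ge2+\tfrac{10+24r}{13}-\tfrac12r^2 .$$
The last expression minus $\frac98r+\frac14r^2$ is concave, and positive at $r=0$ and at $r=\sqrt6$. This proves \eqref{e2}.
\end{proof}

\section{Bernstein type conclusions}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
A complete submanifold with $\rho\le R<\pi/2$ has $v\le\sec R$, and is therefore an entire graph \cite[Proposition 6.1]{xy}. So in both theorems $M$ is an entire graph whose singular values satisfy a closed and bounded condition. This condition is preserved when the singular values decrease. We use the standard dimension reduction; see \cite{s} for the monotonicity formula and for Allard's compactness and regularity theorems.

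For $k\le n$, let $\mathcal C_k$ be the class of entire stationary Lipschitz graphs over $\R^k$ which satisfy the condition almost everywhere. This class is closed under locally uniform limits. Indeed, a varifold limit is stationary and integral, is supported on the limit graph, and has admissible tangent planes. It has multiplicity one, because the identity $\int_M\phi\,v^{-1}=\int_{\R^k}\phi$, for $\phi\in C_c(\R^k)$, passes to the limit.

We show by induction that every cone in $\mathcal C_k$ is a plane. This is clear for $k=1$. A tangent cone at a nonzero point is the product of a line, spanned by some $(e,q)\in\R^k\times\R^m$, and a cone orthogonal to that line. The latter is the graph over $e^\perp$ of the restricted map followed by an orthogonal projection. Its singular values are no larger, so it belongs to $\mathcal C_{k-1}$ and is a plane. By Allard's theorem the original cone is smooth away from the origin.

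Such a graphical cone is a plane if $k\le3$, by \cite{b,fc}. For $k\ge4$ it is a plane by Theorem \ref{cone4} or Theorem \ref{cone}, respectively. This completes the induction.

A tangent cone of $M$ at infinity is therefore a plane of multiplicity one. By the monotonicity formula, $M$ is a plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $R_0=\sqrt2\arctan\sqrt[4]{4+\ep_0}$, so that $R_*<R_0<\sqrt2$. As above, $M$ is an entire graph with bounded gradient. By \eqref{super} and Lemma \ref{circle}, the left side of \eqref{hyp} is at most
$$\tan^2\theta_1\,\tan^2\sqrt{R_0^2-\theta_1^2}\le\tan^4(R_0/\sqrt2)=4+\ep_0 .$$
So Theorem \ref{C} applies.
\end{proof}

\begin{thm}
Let $M$ be a smooth minimal graph over the ball of radius $R$ about $0\in\R^n$. Suppose that $\rho\le R_0$, or that $n\le4$ and $\rho\le\sqrt2$. Then $|B|\le C(n,m)/R$ at the point above $0$.
\end{thm}

\begin{proof}
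Suppose not. In a sequence of counterexamples, pick points which maximize $|B|$ times the distance to the boundary of the ball of half the radius. Rescale so that $|B|=1$ at these points. The rescaled graphs have bounded gradient, and $|B|\le2$ over balls exhausting $\R^n$. By elliptic estimates a subsequence converges smoothly to a non-flat entire minimal graph with the same bound on $\rho$. This contradicts Theorem \ref{A} or Theorem \ref{B}.
\end{proof}

\begin{rem}\label{barrier}
\upshape
Let $n\ge3$ and $m\ge2$. No $C^2$ function $\psi$, defined near the closed ball $\rho\le R_*$, satisfies $\sum_k\mathrm{Hess}\,\psi(Z_k,Z_k)>0$ on that ball for all nonzero trace-free symmetric $B$.

Indeed, by averaging we could take $\psi$ invariant under $O(n)\times O(m)$. Consider a plane with $\la_1=\la_2=\sqrt2$ and all other $\la_i=0$. There invariance forces $d\psi=c\,d\log v$ for some $c$, so the Hessian of $\psi-c\log v$ vanishes on vectors tangent to the orbit. Take $h_{123}=h_{132}=1$, $h_{213}=h_{231}=-1$, and all other entries zero. Then every $Z_k$ is tangent to the orbit, and the right side of \eqref{logv} equals $4-2\la_1\la_2=0$.
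\end{rem}

\begin{thebibliography}{99}
\bibitem{aj} R. Assimos and J. Jost, \emph{The geometry of maximum principles and a Bernstein theorem in codimension 2}, arXiv:1811.09869.
\bibitem{b} J. L. M. Barbosa, \emph{An extrinsic rigidity theorem for minimal immersions from $S^2$ into $S^n$}, J. Differential Geom. 14 (1979).
\bibitem{bdg} E. Bombieri, E. De Giorgi and E. Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969).
\bibitem{djx} Q. Ding, J. Jost and Y. L. Xin, \emph{Minimal graphs of arbitrary codimension in Euclidean space with bounded 2-dilation}, arXiv:2109.09383.
\bibitem{fc} D. Fischer-Colbrie, \emph{Some rigidity theorems for minimal submanifolds of the sphere}, Acta Math. 145 (1980).
\bibitem{gt} J. Ge and Z. Tang, \emph{A proof of the DDVV conjecture and its equality case}, Pacific J. Math. 237 (2008).
\bibitem{hjw} S. Hildebrandt, J. Jost and K.-O. Widman, \emph{Harmonic mappings and minimal submanifolds}, Invent. Math. 62 (1980).
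\bibitem{il} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990).
\bibitem{jy} L. Jing and L. Yang, \emph{A Bernstein-type theorem for minimal graphs of higher codimension via singular values}, Vietnam J. Math. 49 (2021).
\bibitem{jx} J. Jost and Y. L. Xin, \emph{Bernstein type theorems for higher codimension}, Calc. Var. PDE 9 (1999).
\bibitem{jxy} J. Jost, Y. L. Xin and L. Yang, \emph{The Gauss image of entire graphs of higher codimension and Bernstein type theorems}, Calc. Var. PDE 47 (2013); arXiv:1009.3901.
\bibitem{lo} H. B. Lawson and R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. 139 (1977).
\bibitem{lr} T. Lindvall and L. C. G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986).
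\bibitem{lu} Z. Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal. 261 (2011).
\bibitem{m} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961).
\bibitem{s} L. Simon, \emph{Lectures on geometric measure theory}, Australian National University, 1983.
\bibitem{w} M.-T. Wang, \emph{On graphic Bernstein type results in higher codimension}, Trans. Amer. Math. Soc. 355 (2003).
\bibitem{xy} Y. L. Xin and L. Yang, \emph{Curvature estimates for minimal submanifolds of higher codimension}, arXiv:0709.3686.
\end{thebibliography}
\end{document}
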